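\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\heading}[1]{\begin{center}{\large\bf #1}\end{center}}

\begin{document}

\title{Commutation of Polynomial Newton Systems:\\
a Short Proof of the Volokitin--Ivanov Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\parbox{13cm}{{\bf Abstract.}
Volokitin and Ivanov found all polynomial Newton systems, nonlinear in the
velocity, that commute with a transversal polynomial field. We give a short
proof of their theorem, including the description of the centralizers.
We show that commutation is equivalent to one polynomial identity, whatever
the degree in the velocity. We solve this identity by comparing power sums of
roots. The same identity gives an explicit linearization of the center.}
\end{center}

\vspace{.5cm}

Oscillations around a center are called isochronous when their period does
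not depend on the amplitude. Villarini \cite{Vil} and Sabatini \cite{Sab}
related this property to Lie brackets: a center is isochronous precisely when
the field commutes, near the center, with a field transversal to it. This leads
one to ask which polynomial systems have a {\it polynomial\/} commuting field.

For Newton systems whose force is nonlinear in the velocity, the complete
answer was obtained by Volokitin and Ivanov \cite{VI}. Their family was later
met again in the computations of Boussaada \cite{Bou}, and the conservative
systems were treated by Nagloo, Ovchinnikov, and Thompson \cite{NOT}. As far as
we know, the original proof of the classification has remained the only one.
The proof below is self-contained and consists of four short lemmas.

\heading{The Classification Theorem}

We consider the real polynomial system
\begin{equation}\label{sys}
\begin{aligned}
\dot x&=-y,\\
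\dot y&=q(x,y)=f(x)+3g(x)y+q_2(x)y^2+\dots+q_n(x)y^n,
\end{aligned}
\end{equation}
where $n\ge2$, $q_n\not\equiv0$, and $q_k=0$ for $k>n$. As in \cite{VI}, its
linear part is the harmonic oscillator: $f(0)=g(0)=0$ and $f'(0)=1$. A field is
{\it transversal\/} to $(-y,q)$ if the two are linearly independent throughout a
punctured neighborhood of the origin. We put
$$R=f(x)+g(x)y.$$
The following statement combines Theorems 5--8 of \cite{VI}.

\begin{theorem}[Volokitin and Ivanov]
For system $(\ref{sys})$ the following conditions are equivalent:

{\rm(a)} the field $(-y,q)$ commutes with a polynomial field that is not a
constant multiple of it;

{\rm(b)} it commutes with a transversal polynomial field;

{\rm(c)} $q_k=0$ for all $k\ge4$, and
\begin{equation}\label{cond}
fq_2=3g^2-f'+1,\qquad f^2q_3=g^3-fg'+g;
\end{equation}

{\rm(d)} there are a real number $a$ and a real polynomial $h(x)$ such that
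\begin{equation}\label{form}
q=(x+a^2x^3)(1+hy)^3+3axy(1+hy)^2-h'y^3.
\end{equation}
Under these conditions $n=3$, and the polynomial fields commuting with
$(-y,q)$ are exactly the linear combinations, with constant coefficients, of
$(-y,q)$ and $(R,\;yR_x-gq)$.
\end{theorem}

In \cite{VI} the cases $n\ge4$, $n=2$, and $n=3$ have separate proofs. In the
last case, conditions (\ref{cond}) are found by successively integrating a
system of differential equations for the coefficients. The longest step is then
to show that $f=x+Ax^3$. It uses a factorization of $f$, two auxiliary
polynomials, an elimination between two divisibility relations, and a reduction
of degree.

Here Lemma 2 replaces both the integration and the separate exclusion of
$n\ge4$, and Lemma 3 replaces the longest step. The case $n=2$ disappears on
reading off the answer. From \cite{VI} we keep the starting equation (\ref{L})
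and the idea of Lemma 1, whose proof we make uniform in $n$. The determination
of $g$ in Lemma 4 is a variant of their Lemma 2.

\heading{One Identity for All Degrees}

A field $(r,s)$ commutes with $(-y,q)$ if and only if
$$s=yr_x-qr_y,\qquad rq_x+sq_y+ys_x-qs_y=0.$$
Thus $s$ is determined by $r$, and substitution leaves the linear equation
\begin{equation}\label{L}
L[r]:=q^2r_{yy}-2yqr_{xy}+y^2r_{xx}+(yq_y-q)r_x+q_x(r-yr_y)=0.
\end{equation}
The solution $r=-y$ corresponds to the field $(-y,q)$ itself.

\begin{lemma}
Every polynomial solution of $(\ref{L})$ has the form $cR+c_1y$ with constant
$c$ and $c_1$.
\end{lemma}

{\bf Proof.}
Suppose that $r$ has degree $m\ge2$ in $y$, with leading coefficient $r_m(x)$.
Put $d=\deg q_n$ and $e=\deg r_m$. The term $q^2r_{yy}$ contains the monomial
$x^{2d+e}y^{2n+m-2}$. Each of the other terms of (\ref{L}) has degree at most
$n+m$ in $y$. It also involves a differentiation in $x$, so its coefficient of
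$y^{n+m}$ has degree less than $d+e$. Since $2n+m-2\ge n+m$ and $2d+e\ge d+e$,
nothing can cancel this monomial, a contradiction.

Hence $r=r_0(x)+r_1(x)y$, and
$$L[r]\equiv(f'r_0-fr_0')+3(g'r_0-fr_1')\,y\pmod{y^2}.$$
The first bracket gives $r_0=cf$, and then the second gives $r_1=cg+c_1$.

\medskip
It remains to decide when $L[R]=0$. We put
\begin{equation}\label{T}
\begin{aligned}
T&=R^3+y^2R-y^2fR_x\\
 &=f^2(f+3gy)+f(3g^2-f'+1)\,y^2+(g^3-fg'+g)\,y^3.
\end{aligned}
\end{equation}
The second line shows that condition (c) is just the identity $f^2q=T$.

\begin{lemma}
$L[R]=0$ if and only if $f^2q=T$.
\end{lemma}

{\bf Proof.}
Consider the operator $X=f\,\partial_x+yR_x\,\partial_y$. Since $R=f+gy$ and
$R_x=f'+g'y$, we have
$$X(y)=R_x\cdot y,\qquad X(R)=R_x\cdot R,\qquad
X(fR_x)=R_x\cdot fR_x+f^2R_{xx}.$$
As $T$ is a cubic form in $y$, $R$, and $fR_x$, it follows that
$$X(T)-3R_xT=-f^2y^2R_{xx}.$$
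On the other hand, $R_x+2g'y=3R_x-2f'$, so (\ref{L}) gives
$$L[R]=X(q)+(2f'-3R_x)q+y^2R_{xx}.$$
Since $X(f^2)=2f'f^2$, the polynomial $P=f^2q-T$ therefore satisfies
\begin{equation}\label{key}
X(P)-3R_xP=f^2L[R].
\end{equation}
In particular, $P=0$ implies $L[R]=0$.

For the converse, we look at the terms of lowest total degree. Each of $f$, $q$,
and $R$ begins with $x$, and $R_x$ begins with $1$. Hence $P$ has no terms of
degree less than three, and its cubic part is $x^3-(x^3+y^2x-y^2x)=0$. Moreover,
$X$ begins with the Euler operator $x\partial_x+y\partial_y$. If $P\ne0$, its
lowest nonzero homogeneous part $P_k$ has degree $k\ge4$, and the left-hand side
of (\ref{key}) begins with $(k-3)P_k\ne0$. Thus $L[R]\ne0$.

\medskip
The origin of the polynomial $T$ is easy to explain, although the proof does not
depend on it. In the variable $v=R/y$, the identity $f^2q=T$ says that the
equation of the orbits is
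$$f(x)\,\frac{dv}{dx}=v^3+v.$$
The function $v$ is an invariant of $X$. So this is an instance of Lie's
principle that the variables separate in coordinates adapted to a symmetry. The
argument with the lowest homogeneous part is the usual one from the theory of
normal forms.

\heading{Polynomial Solutions of the Identity}

Let conditions (\ref{cond}) hold, and let $z$ be a complex root of $f$. Setting
$x=z$, we obtain $g(z)^3+g(z)=0$ and $f'(z)=1+3g(z)^2$. So there are two kinds
of roots:
\begin{equation}\label{roots}
g(z)=0,\quad f'(z)=1\qquad\mbox{or}\qquad g(z)=\pm i,\quad f'(z)=-2.
\end{equation}
These values of the derivative already determine the shape of $f$.

\begin{lemma}
Let $f$ be a polynomial with $f(0)=0$ and $f'(0)=1$. If $f'$ equals $1$ or $-2$
at every complex root of $f$, then $f=x+Ax^3$ for some constant $A$.
\end{lemma}

{\bf Proof.}
We may assume that $N=\deg f\ge2$. Let $\alpha_1=0,\alpha_2,\dots,\alpha_k$ be
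the roots at which $f'=1$, and let $\beta_1,\dots,\beta_l$ be those at which
$f'=-2$. All the roots are simple, so
$$\frac2{f(x)}=\sum_{\nu=1}^k\frac2{x-\alpha_\nu}
-\sum_{\nu=1}^l\frac1{x-\beta_\nu}.$$
The left-hand side is $O(x^{-N})$ at infinity. Expanding in powers of $1/x$, we
get
$$2\sum_{\nu=1}^k\alpha_\nu^{\,j}=\sum_{\nu=1}^l\beta_\nu^{\,j},
\qquad 0\le j\le N-2.$$
For $j=0$ this says that $l=2k$, whence $N=3k$. If $k\ge2$, then $N-2\ge2k$, and
the two lists
$$\alpha_1,\alpha_1,\dots,\alpha_k,\alpha_k\qquad\mbox{and}\qquad
\beta_1,\dots,\beta_{2k}$$
have the same power sums of orders $1,\dots,2k$. By Newton's formulas they
coincide up to order, which is absurd. Hence $k=1$ and $N=3$, and the relation
with $j=1$ gives $\beta_1+\beta_2=0$. Thus $f=x+Ax^3$.

\medskip
Both ingredients of this count are classical. The relations
$\sum z^j/f'(z)=0$ are Euler's; the one with $j=0$ is used for another purpose
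in Theorem 1 of \cite{VI}. The appeal to Newton's formulas is the elementary
bound in the Prouhet--Tarry--Escott problem \cite[\S21.9]{HW}.

\begin{lemma}
Conditions {\rm(c)} and {\rm(d)} are equivalent.
\end{lemma}

{\bf Proof.}
We first show that each of them implies
\begin{equation}\label{fg}
f=x+a^2x^3,\qquad g=ax+fh
\end{equation}
for some real $a$ and some real polynomial $h$. Under (d), it is enough to read
off the coefficients of $y^0$ and $y^1$.

Under (c), we have $f=x+Ax^3$ by (\ref{roots}) and Lemma 3. If $A=0$, we take
$a=0$ and $h=g/x$. If $A\ne0$, then $f'=-2$ at the two nonzero roots of $f$, so
$g=\pm i$ there. Since $g$ is real, these roots are not real. Therefore $A=a^2$
with $a$ real, and the roots are $\pm i/a$. Choose the sign of $a$ so that
$g(i/a)=i$; by conjugation, $g(-i/a)=-i$. Then $g-ax$ vanishes at all three
roots of $f$ and is divisible by $f$.

Now assume (\ref{fg}) and put $u=1+hy$. Then $R=fu+axy$ and
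$R_x=f'u+fh'y+ay$, so that
$$T=f^2\,(fu^3+3axyu^2-h'y^3)+fuy^2\,(1+3a^2x^2-f')+ay^3\,(x+a^2x^3-f).$$
The last two brackets vanish. Hence the identity $f^2q=T$ is the same as
(\ref{form}).

\medskip
{\bf Proof of Theorem 1.}
By Lemma 1, condition (a) holds if and only if $L[R]=0$, and in that case the
commuting fields are those listed in the theorem. The field $(R,\;yR_x-gq)$ has
linear part $(x,y)$, while $(-y,q)$ has linear part $(-y,x)$, so they are
transversal. Thus (a) implies (b), and the converse is obvious. Lemma 2 shows
that (a) is equivalent to (c), and Lemma 4 shows that (c) is equivalent to (d).

Finally, $h\not\equiv0$ in (\ref{form}), because $n\ge2$. The coefficient of
$y^3$ is $(x+a^2x^3)h^3+3axh^2-h'$, and its first summand has greater degree
than the other two. So this coefficient is nonzero and $n=3$. The theorem is
proved.

\medskip
{\bf Example 1.}
Volokitin and Ivanov showed that the systems with
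$$q=x+x^{2m-1}y(x^2+y^2),\qquad m\ge1,$$
are isochronous but commute with no polynomial fields other than their own
constant multiples. For the second assertion, note that $f=x$,
$g=x^{2m+1}/3$, and $q_2=0$, so the first condition in (\ref{cond}) fails.

\heading{Linearization of the Center}

It is also proved in \cite{VI} that conditions (\ref{cond}) make the origin an
isochronous center, even when the coefficients are merely smooth. The identity
$f^2q=T$ gives this directly, together with a linearizing coordinate. The squared
modulus of this coordinate is the first integral that is obtained in \cite{VI}
by a method of Lukashevich.

\begin{theorem}
Let $f$, $g$, and $q$ be smooth near the origin, with $f(0)=g(0)=0$, $f'(0)=1$,
and $f^2q=T$. Put
$$Z=\psi(x)\Bigl(1+\frac{iy}{R}\Bigr),\qquad
\psi(x)=x\exp\int_0^x\Bigl(\frac{1+ig(\xi)}{f(\xi)}-\frac1\xi\Bigr)d\xi.$$
Then $Z$ is a smooth complex coordinate near the origin, and the system
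$\dot x=-y$, $\dot y=q$ takes the form $\dot Z=iZ$. In particular, the origin is
an isochronous center of period $2\pi$.
\end{theorem}

{\bf Proof.}
The integrand and the quotients $g/f$ and $\psi/f$ are smooth at zero. Hence
$$Z=\frac{\psi}{f}\cdot\frac{R+iy}{1+(g/f)y}=x+iy+O(x^2+y^2)$$
is a smooth local coordinate. Let $x\ne0$ and put $w=y/R$. Along an orbit
$\dot R=-yR_x+gq$, and the identity $f^2q=T$ yields
$$\dot w=\frac{fq+y^2R_x}{R^2}=\frac Rf\,(1+w^2).$$
Since $\psi'/\psi=(1+ig)/f$, we find
$$\frac{\dot Z}{Z}=-\frac{(1+ig)y}{f}+\frac{iR}{f}\,(1-iw)
=\frac{i(R-gy)}{f}=i.$$
By continuity, $\dot Z=iZ$ for $x=0$ as well.

\medskip
{\bf Example 2.}
For the family (\ref{form}) we have $(1+ig)/f=1/(x-iax^2)+ih$, whence
$$\psi=\frac{x}{1-iax}\,\exp\Bigl(i\int_0^xh(\xi)\,d\xi\Bigr).$$
In particular, the system $\dot x=-y$, $\dot y=x(1+y)^3$, studied in
\cite{VI,Bou}, is linearized by
$$Z=e^{ix}\Bigl(x+\frac{iy}{1+y}\Bigr).$$

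To sum up, commutation forces the identity $f^2q=T$. Its degree in $y$ bounds
$n$, its values at the roots of $f$ give the family (\ref{form}), and its
differential form gives isochronicity. Among the four lemmas, only the first
uses the assumption $n\ge2$, to bound the degree of $r$ in $y$. The Li\'enard
systems ($n=1$) lie outside the theorem of \cite{VI}, and our argument does not
describe their centralizers either.

\end{document}
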